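\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lo}{\mathcal{L}_{0}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The set of \L ojasiewicz exponents]{The set of \L ojasiewicz exponents in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all numbers which are \L ojasiewicz exponents of isolated hypersurface singularities. We also determine asymptotically, in every fixed dimension, the set of \L ojasiewicz exponents of finite holomorphic mappings.
\end{abstract}
\maketitle

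\section{Introduction}

Let $F:(\C^{n},0)\rightarrow(\C^{p},0)$ be a holomorphic germ with an isolated zero. Its \L ojasiewicz exponent $\Lo(F)$ is the least $\nu$ such that $|F(z)|\geqslant C|z|^{\nu}$ near the origin for some $C>0$. This is a rational number \cite{LT}. Denote by $L_{n}$ the set of the exponents of all such germs with $p=n$, and by $G_{n}\subset L_{n}$ the set of the exponents of gradients $\nabla f$, where $f:(\C^{n},0)\rightarrow(\C,0)$ has an isolated critical point. Both sets contain the positive integers. Their other elements will be written as
\begin{equation}
\lambda=N+\frac{b}{q},\qquad N,b,q\in\mathbb{Z},\quad 0<b<q.\label{1.1}
\end{equation}

P\l oski \cite{P} determined $L_{2}$: the number (\ref{1.1}), with $b,q$ coprime, belongs to it if and only if $q<N$. In $n$ variables his results give the necessary condition $q<N^{n-1}$. The set $G_{2}$ is smaller than $L_{2}$. It was studied, under the name of \L ojasiewicz numbers, by Garc\'{\i}a Barroso, Krasi\'{n}ski and P\l oski \cite{GP}, \cite{GKP}. In higher dimensions one knows on which curves the exponent of a gradient is attained (Teissier \cite{T} for generic coordinates, and recently Dzhafarov \cite{D} for arbitrary ones). As far as we know, the problem of which numbers occur has remained open.

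Our purpose is to study this problem for $n\geqslant3$. When the dimension is not prescribed we solve it completely:
\begin{equation}
\bigcup_{n}G_{n}=\bigcup_{n}L_{n}=\{1,2\}\cup\{\lambda\in\mathbb{Q}:\lambda\geqslant3\}.\label{1.2}
\end{equation}
In a fixed dimension we prove that P\l oski's necessary condition is asymptotically sufficient. Namely, for every $\kappa<1$ and all large $N$,
\begin{equation}
q\leqslant\kappa N^{n-1}\quad\Longrightarrow\quad N+\frac{b}{q}\in L_{n}.\label{1.3}
\end{equation}
We do not obtain an exact list of the elements of $L_{n}$ or $G_{n}$ for a fixed $n\geqslant3$.

Section 2 collects known facts on orders along curves and a lemma on uniform distribution.

Section 3 contains the necessary conditions. The main one is the bound $q\leqslant N(N-1)$ in three variables (Theorem \ref{T3.3}). It is sharp, and it shows that (\ref{1.3}) fails with $\kappa=1$ even if the inequality is made strict.

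In Section 4 we prove (\ref{1.3}) (Theorem \ref{T4.4}) and deduce an asymptotic formula for the number of exponents between $N$ and $N+1$.

Section 5 is devoted to gradients. We prove (\ref{1.2}) (Theorem \ref{T5.3}), show that $G_{n}$ contains a positive proportion of $L_{n}$ (Theorem \ref{T5.4}), and state two questions.

Throughout, a curve is a non-zero holomorphic germ $\Phi:(\C,0)\rightarrow(\C^{n},0)$ in a variable $T$. Writing $\Phi(T)=T^{d}e(T)$ with $e(0)\neq0$, we put $\ord\Phi:=d$ and call $e(0)$ the leading vector of $\Phi$. The numerator and the denominator of a rational number always refer to its reduced form.

\section{Auxiliary results}

All exponents below will be computed with the following criterion.

\begin{lemma}[\cite{LT}]\label{L2.1}
A holomorphic germ $F:(\C^{n},0)\rightarrow(\C^{p},0)$ has an isolated zero if and only if the quotients $\ord(F\circ\Phi)/\ord\Phi$ are bounded as $\Phi$ runs over all curves. In this case their maximum exists and equals $\Lo(F)$.
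\end{lemma}

For $p=n$ let $m_{0}(F)$ be the multiplicity of $F$ at the origin.

\begin{lemma}[\cite{P}]\label{L2.2}
Let $p=n$. The numerator of $\Lo(F)$ does not exceed $m_{0}(F)$. For a generic line $\ell$ through the origin, the maximum in Lemma \ref{L2.1} is attained on a branch of $F^{-1}(\ell)$.
\end{lemma}

\begin{proof}
Put $\mu:=m_{0}(F)$. Let $Z^{\mu}+a_{i1}(w)Z^{\mu-1}+\cdots+a_{i\mu}(w)$ be the polynomial whose roots are the $i$-th coordinates of the points of $F^{-1}(w)$. Its coefficients are holomorphic, and $\max\{|z|:F(z)=w\}$ is comparable with $\max_{i,j}|a_{ij}(w)|^{1/j}$. Therefore $\Lo(F)=\max_{i,j}\,j/\ord a_{ij}$, which gives the first assertion. Restriction to a generic line does not change the orders of the $a_{ij}$, which gives the second.
\end{proof}

If $f(0)=0$, differentiation of $f\circ\Phi$ gives the classical inequality
\begin{equation}
\ord(f\circ\Phi)\geqslant\ord(\nabla f\circ\Phi)+\ord\Phi.\label{2.1}
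\end{equation}

In the last lemma $N$ runs over a sequence of integers tending to infinity.

\begin{lemma}\label{L2.3}
Fix real numbers $0<\rho<\rho'$ and positive integers $A,m$. Let $J_{N}$ be the set of integers of $[\rho N,\rho'N]$ lying in one residue class modulo $A$. Let $V_{N}\in\mathbb{R}^{d}$ satisfy $V_{N}=O(N^{m})$ and
\[
|h\cdot V_{N}|/N\rightarrow\infty\quad\text{for every }h\in\mathbb{Z}^{d}\setminus\{0\}.
\]
Then, for arbitrary $W_{N}\in\mathbb{R}^{d}$, the points $V_{N}/c+W_{N}$, $c\in J_{N}$, become uniformly distributed in $\mathbb{R}^{d}/\mathbb{Z}^{d}$.
\end{lemma}

\begin{proof}
By Weyl's criterion we need $S:=\sum_{c\in J_{N}}\exp(2\pi iB/c)=o(N)$ for $B=h\cdot V_{N}$. The $k$-th derivative of the phase has size $\Delta:=|B|N^{-k-1}$. Van der Corput's estimate (\cite{Ti}, Theorems 5.9 and 5.13) says that for $k\geqslant2$ and $K:=2^{k-1}$
\[
S=O\bigl(N\Delta^{1/(2K-2)}+N^{1-2/K}\Delta^{-1/(2K-2)}\bigr).
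\]
If $|B|\leqslant N^{5/2}$, take $k=2$. Then $S=O(N^{3/4}+N(N/|B|)^{1/2})=o(N)$. Otherwise take $k\geqslant3$ with $N^{-3/2}<\Delta\leqslant N^{-1/2}$. Such $k$ is bounded in terms of $m$, and both terms are $o(N)$ because $3/(4K-4)<2/K$.
\end{proof}

\section{Restrictions on the exponent}

We first recall P\l oski's bound together with its short proof.

\begin{proposition}[\cite{P}]\label{P3.1}
If $\lambda\in L_{n}$ and $N<\lambda<N+1$, then the denominator of $\lambda$ is less than $N^{n-1}$.
\end{proposition}

\begin{proof}
Let $\lambda=\Lo(F)$ and let $\widetilde{F}$ be the Taylor polynomial of $F$ of degree $N$. Then $|F-\widetilde{F}|=o(|F|)$. So $\widetilde{F}$ has the same exponent and, by Rouch\'{e}'s theorem, the same multiplicity. B\'{e}zout's theorem gives $m_{0}(F)\leqslant N^{n}$. By Lemma \ref{L2.2} the denominator is at most $N^{n}/\lambda$.
\end{proof}

The next restriction does not depend on the dimension.

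\begin{proposition}\label{P3.2}
If $\lambda\in L_{n}$ and $\lambda<3$, then $\lambda\in\{1,2\}$.
\end{proposition}

\begin{proof}
Let $\lambda=\Lo(F)$. If $dF(0)$ is invertible, then $\lambda=1$. Otherwise, after changes of coordinates, $F=(z',G(z',z''))$, where $\widetilde{G}:=G(0,\cdot)$ has order at least $2$. Since $|F|$ is comparable with $|z'|+|\widetilde{G}(z'')|$, we have $\lambda=\Lo(\widetilde{G})$. If the quadratic part of $\widetilde{G}$ vanishes only at the origin, then $\lambda=2$. If it vanishes on a line, then $\lambda\geqslant3$ by Lemma \ref{L2.1}.
\end{proof}

In three variables Proposition \ref{P3.1} can be improved. Example \ref{E4.2} will show that the new bound is attained for every $N\geqslant3$.

\begin{theorem}\label{T3.3}
If $\lambda\in L_{3}$ and $N<\lambda<N+1$, then the denominator of $\lambda$ is at most $N(N-1)$.
\end{theorem}

\begin{proof}
As in Proposition \ref{P3.1}, let $\lambda=\Lo(F)$ with $F$ polynomial of degree at most $N$. The order $d$ of $F$ is less than $N$, since a homogeneous mapping has an integer exponent. The proof has two steps.

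A. We find a plane $H$ through the origin such that
\begin{equation}
\ord(F|H)=d,\qquad d\,\Lo(F|H)\leqslant N(N-1).\label{3.1}
\end{equation}
If $d\leqslant N-2$, a generic plane will do, as $d\lambda<(N-2)(N+1)$.

Let $d=N-1$. Write $F=D\Gamma+R$, where $R$ is the homogeneous part of degree $N$, $D$ is a form, and $\Gamma$ is a vector of forms without a common factor. Let $Z\subset\mathbb{P}^{2}$ be the zero set of $D\Gamma$. Since $F$ vanishes on no line, $R$ has no zero on $Z$.

The set $E$ of points of $Z$ at which $\Gamma\wedge R=0$ is finite. Indeed, on a curve contained in $E$ we would have $\Gamma=\sigma R$, where $\sigma$ is a regular section of $\mathcal{O}(\deg\Gamma-N)$. This bundle is negative, so $\sigma=0$. But $\Gamma$ has only finitely many zeros in $\mathbb{P}^2$.

Choose $H$ so that the corresponding projective line misses $E$ and does not lie in $Z$. Suppose that a curve $\Phi=T^{r}e(T)$ in $H$, with $e(0)\neq0$, satisfies $\ord(F\circ\Phi)>Nr$. Then
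\[
T^{-r}D(e(T))\,\Gamma(e(T))+R(e(T))\rightarrow0\quad\text{as }T\rightarrow0,
\]
so $e(0)$ defines a point of $E$, which is impossible. Thus $\Lo(F|H)\leqslant N$ and (\ref{3.1}) holds.

B. Make a generic linear change of coordinates in the target, and write $F=(F_{1},F_{2},F_{3})$. Then $\ord(F_{1}|H)=d$. Moreover $|F|\leqslant C|(F_{1},F_{2})|$ on $H$, because the third axis does not lie in the tangent cone of the surface germ $F(H)$. Summing the orders of $F_{2}$ over the branches of $F_{1}|H=0$, counted with multiplicities, we get from (\ref{3.1})
\[
m_{0}((F_{1},F_{2})|H)\leqslant N(N-1).
\]
The left-hand side is the intersection number of $H$ with the curve $F_{1}=F_{2}=0$. So every branch of this curve has a parametrization of order at most $N(N-1)$. By Lemma \ref{L2.2} the denominator of $\lambda$ divides one of these orders.
\end{proof}

\section{Exponents of mappings}

In this section $n=m+1$, the coordinates are $x,y_{1},\ldots,y_{m}$, and $\lambda$ has the form (\ref{1.1}), with $b,q$ not necessarily coprime. We call the triple $(N,b,q)$ \emph{admissible} if there are positive integers $w_{1},\ldots,w_{m}$, integers $1\leqslant a_{k}<c_{k}\leqslant N$ for $k=1,\ldots,m-1$, and multi-indices $\alpha,\beta\in\mathbb{Z}_{\geqslant0}^{m}$ such that
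\begin{gather}
c_{k}w_{k}=a_{k}w_{k+1},\qquad c_{k}(q+w_{k})\leqslant Nq+b,\label{4.1}\\
q=\alpha\cdot w,\quad|\alpha|\leqslant N-1,\qquad b=\beta\cdot w,\quad|\beta|\leqslant N.\label{4.2}
\end{gather}
With these data we associate the mapping $F=(F_{0},\ldots,F_{m})$ given by
\begin{align*}
F_{0}&:=x^{N-1-|\alpha|}y^{\alpha}-x^{N},\\
F_{k}&:=y_{k}^{c_{k}}-x^{c_{k}-a_{k}}y_{k+1}^{a_{k}},\qquad k=1,\ldots,m-1,\\
F_{m}&:=x^{N-|\beta|}y^{\beta}+y_{m}^{N}.
\end{align*}
Chains of binomials of this kind are familiar from the extremal examples for the effective Nullstellensatz (see \cite{K}).

\begin{proposition}\label{P4.1}
If $(N,b,q)$ is admissible, then $F$ has an isolated zero and $\Lo(F)=\lambda$.
\end{proposition}

\begin{proof}
The numbers $w_{k}$ increase, so $b<q<Nw_{m}$. On the curve $x=T^{q}$, $y_{k}=T^{q+w_{k}}$, the components $F_{0},\ldots,F_{m-1}$ vanish and $F_{m}$ has order $Nq+b$. By Lemma \ref{L2.1} it remains to exclude a curve $\Phi$ such that $v(F_{k})>\lambda$ for all $k$, where $v(g):=\ord(g\circ\Phi)/\ord\Phi$.

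The forms $F_{1},\ldots,F_{m}$ have degrees at most $N$, so they vanish at the leading vector of such a curve. If its $x$-coordinate were zero, these equations would give first $y_{1}=\cdots=y_{m-1}=0$ and then $y_{m}=0$. Hence $v(x)=1$.

Put $\eta_{k}:=y_{k}/x$ and $\tau_{k}:=q\,v(\eta_{k})/w_{k}\in[0,\infty]$. Since $F_{0}=x^{N-1}(\eta^{\alpha}-x)$, we have $v(\eta^{\alpha})=1$, that is
\begin{equation}
\sum_{\alpha_{k}>0}\alpha_{k}w_{k}\tau_{k}=q.\label{4.3}
\end{equation}
In particular $\tau_{k}\leqslant1$ for some $k$. Further, by (\ref{4.1}),
\[
v(\eta_{k}^{c_{k}}-\eta_{k+1}^{a_{k}})>\lambda-c_{k}\geqslant c_{k}w_{k}/q,
\]
while the two monomials have the values $\tau_{k}c_{k}w_{k}/q$ and $\tau_{k+1}c_{k}w_{k}/q$. So if one of $\tau_{k},\tau_{k+1}$ is at most $1$, they are equal. Thus all $\tau_{k}$ coincide, and by (\ref{4.3}) they equal $1$. But then $v(F_{m})=\lambda$, a contradiction.
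\end{proof}

\begin{example}\label{E4.2}
Let $m\geqslant2$ and $N\geqslant3$. Take $w_{k}=N^{k-1}$, $c_{k}=N$, $a_{k}=1$ and
\[
q=(N-1)w_{m},\qquad b=w_{m}+(N-1)w_{1}.
\]
This triple is admissible and $b,q$ are coprime. So the denominator $(N-1)N^{n-2}$ occurs in $L_{n}\cap(N,N+1)$. By Proposition \ref{P3.1} it does not occur in $L_{n-1}\cap(N,N+1)$. The simplest case is
\[
\Lo(y_{2}^{2}-x^{3},\;y_{1}^{3}-x^{2}y_{2},\;y_{1}^{2}y_{2}+y_{2}^{3})=3+\frac{5}{6}.
\]
\end{example}

Condition (\ref{4.2}) asks for expansions of $q$ and $b$ in a mixed base with small sums of digits. In a fixed base close to $N$ these sums may be almost $mN$. We shall therefore adapt the base to the pair $(q,b)$, so that almost all digits become small.

\begin{lemma}\label{L4.3}
Let $m\geqslant2$ and $0<\kappa<1$. For all sufficiently large $N$, every triple $(N,b,q)$ with $0<b<q$ and $\kappa N^{m}/2\leqslant q\leqslant\kappa N^{m}$ is admissible.
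\end{lemma}

\begin{proof}
It suffices to show that every sequence of such triples with $N\rightarrow\infty$ contains an admissible one. We pass to subsequences freely, and assume that $b/q\rightarrow\theta\in[0,1]$. Fix $\rho<1$ and $\varepsilon>0$ with $\rho^{m}>\kappa$ and $\rho+m\varepsilon<1$. We proceed in three steps.

A. We describe the expansion. Let $A$ be a positive integer independent of $N$, to be chosen later. Starting from $(q_{0},b_{0}):=(q,b)$, we shall choose, for $k=1,\ldots,m-1$, an integer $c_{k}\in[\rho N,(\rho+\varepsilon)N]$ prime to $A$ and write
\begin{equation}
(q_{k-1},b_{k-1})=c_{k}(q_{k},b_{k})+A(\alpha_{k},\beta_{k}),\qquad0\leqslant\alpha_{k},\beta_{k}<c_{k}.\label{4.4}
\end{equation}
This determines the integers $q_{k},b_{k},\alpha_{k},\beta_{k}$. If $uc_{k}\equiv1\pmod{A}$, then
\begin{equation}
\frac{1}{c_{k}}(\alpha_{k},\beta_{k})\equiv P(c_{k})\pmod{\mathbb{Z}^{2}},\qquad P(c):=\frac{1}{A}\Bigl(\frac{1}{c}-u\Bigr)(q_{k-1},b_{k-1}).\label{4.5}
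\end{equation}
For any choices we have
\begin{equation}
(q_{k},b_{k})=\frac{(q,b)}{c_{1}\cdots c_{k}}+O(1).\label{4.6}
\end{equation}
So $q_{k}$ has size $N^{m-k}$ and $b_{k}/q_{k}\rightarrow\theta$. Also $b_{k}\geqslant0$ provided $\theta>0$ or $A=1$.

Put $(\alpha_{m},\beta_{m}):=(q_{m-1},b_{m-1})$ and
\[
w_{k}:=Ac_{1}\cdots c_{k-1}\quad(k<m),\qquad w_{m}:=c_{1}\cdots c_{m-1}.
\]
Let $a_{m-1}:=A$ and $a_{k}:=1$ for $k<m-1$. Then $q=\alpha\cdot w$ and $b=\beta\cdot w$. Condition (\ref{4.1}) holds for large $N$, because $c_{k}\leqslant N-1$ and $c_{k}w_{k}\leqslant AN^{m-1}\leqslant q$. Moreover
\[
\alpha_{m},\beta_{m}\leqslant q/w_{m}\leqslant\kappa N/\rho^{m-1}<\rho N.
\]
Call the $k$-th choice \emph{good} if $\alpha_{k},\beta_{k}\leqslant\varepsilon N$. If all choices are good, then $|\alpha|,|\beta|\leqslant(\rho+(m-1)\varepsilon)N\leqslant N-1$ and the triple is admissible. By Lemma \ref{L2.3} and (\ref{4.5}) with $u=1$, a good choice exists whenever
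\begin{equation}
|h_{1}q_{k-1}+h_{2}b_{k-1}|/N\rightarrow\infty\quad\text{for all }h\in\mathbb{Z}^{2}\setminus\{0\}.\label{4.7}
\end{equation}
Since $q_{k-1}$ has size at least $N^{2}$, this can fail only for $h$ with $h_{1}+h_{2}\theta=0$. For irrational $\theta$ we are therefore done, with $A=1$.

B. Let $\theta=0$. Again take $A=1$. As long as $b_{k-1}/N\rightarrow\infty$, condition (\ref{4.7}) holds and we make good choices. Suppose that we reach an index $k\leqslant m-1$ with $b_{k-1}=O(N)$. From this index on we apply Lemma \ref{L2.3} to the first coordinate of (\ref{4.5}) alone, obtaining $\alpha_{l}\leqslant\varepsilon N$ for all $l<m$. We have $\beta_{k}\leqslant(\rho+\varepsilon)N$ and $b_{k}=O(1)$, whence $\beta_{l}=O(1)$ for $l>k$. Consequently $|\alpha|,|\beta|\leqslant(\rho+(m-1)\varepsilon)N+O(1)\leqslant N-1$.

C. Let $\theta=r/s$, where $0<r\leqslant s$ are coprime. Choose integers $h_{1},h_{2}$ with $h_{1}s+h_{2}r=1$, and put $D_{k}:=sb_{k}-rq_{k}$. We may assume that there is a constant $K$ such that, for each $k=1,\ldots,m-1$, either $|D_{0}|/N^{k}\rightarrow\infty$ or $|D_{0}|\leqslant KN^{k}$. Now fix a prime $A$ so large that
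\begin{equation}
(|h_{1}|+|h_{2}|)\,\delta<\frac{\varepsilon}{3s},\qquad\text{where }\delta:=\frac{K\rho^{-m}+2}{A}.\label{4.8}
\end{equation}
We claim that every choice can be made good. If $|D_{0}|/N^{k}\rightarrow\infty$, then (\ref{4.7}) follows from (\ref{4.6}).

In the other case (\ref{4.6}) gives $|D_{k-1}|/c\leqslant K\rho^{-m}+1$ for $c\geqslant\rho N$ and large $N$. Choose $u$ prime to $A$ with $uD_{k-1}\equiv0$ or $1\pmod{A}$. For $P=P(c)=(P_{1},P_{2})$ we have the identity
\[
P=\chi_{1}\cdot(s,r)+\chi_{2}\cdot(-h_{2},h_{1}),\qquad\chi_{1}:=h_{1}P_{1}+h_{2}P_{2},\quad\chi_{2}:=sP_{2}-rP_{1}.
\]
The number $\chi_{2}=(D_{k-1}/c-uD_{k-1})/A$ is within $\delta$ of an integer. On the other hand $h_{1}q_{k-1}+h_{2}b_{k-1}\sim q_{k-1}/s$. So by Lemma \ref{L2.3} there is $c\in[\rho N,(\rho+\varepsilon)N]$ with $uc\equiv1\pmod{A}$ for which the fractional part of $\chi_{1}$ lies between $\varepsilon/(3s)$ and $\varepsilon/(2s)$. By (\ref{4.8}) the point $P(c)$ then lies in $(0,\varepsilon)^{2}$ modulo $\mathbb{Z}^{2}$. In view of (\ref{4.5}), $c_{k}:=c$ is a good choice.
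\end{proof}

We can now prove the first main result.

\begin{theorem}\label{T4.4}
Let $n\geqslant3$ and $0<\kappa<1$. There exists $N_{0}$ such that, for $N\geqslant N_{0}$, every rational number in $(N,N+1)$ with denominator at most $\kappa N^{n-1}$ belongs to $L_{n}$.
\end{theorem}

\begin{proof}
Write the number in the form (\ref{1.1}) with $q\leqslant\kappa N^{m}$, and multiply $b$ and $q$ by the integer part of $\kappa N^{m}/q$. The resulting triple is admissible by Lemma \ref{L4.3}, and Proposition \ref{P4.1} applies.
\end{proof}

The number of fractions in $(0,1)$ with denominator at most $Q$ is asymptotic to $3Q^{2}/\pi^{2}$. So Theorem \ref{T4.4} and Proposition \ref{P3.1} yield

\begin{corollary}\label{C4.5}
For every $n\geqslant3$,
\[
\#\bigl(L_{n}\cap(N,N+1)\bigr)\sim\frac{3}{\pi^{2}}N^{2n-2}\quad\text{as }N\rightarrow\infty.
\]
\end{corollary}

\section{Exponents of gradients}

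We keep the coordinates $z=(x,y)\in\C\times\C^{n-1}$ and denote the $x$-axis by $X$. Our functions will be sums of two forms of consecutive degrees, as are the superisolated singularities of Luengo \cite{L}. In contrast with that case, the second form will vanish at a singular point of the first. We begin by showing that only one tangent direction has to be examined.

\begin{lemma}\label{L5.1}
Let $P\neq0$ be a form of degree $N\geqslant2$. Let $A_{0},\ldots,A_{r}$ be forms of degrees at most $N$ whose common zero set is $X$, and let $\mathcal{R}$ be the space of forms of degree $N+1$ in the ideal generated by them. For generic $R\in\mathcal{R}$, every curve $\Phi$ such that
\[
\ord(\nabla(P+R)\circ\Phi)>N\ord\Phi
\]
has its leading vector in $X$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\C^{n}\times\C^{n}$ be the closure of $\{(z,c\nabla P(z)):z\in\C^{n},\,c\in\C\}$. It is irreducible of dimension at most $n+1$. Hence $\Lambda_{0}:=\Lambda\cap\{P(z)=0\}$ has dimension at most $n$. The set $\Lambda_{0}$ is invariant under dilations of each of the two factors.

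For $e\notin X$ the linear map $\mathcal{R}\ni R\mapsto\nabla R(e)\in\C^{n}$ is onto. To see this, take a form $B$ of degree $N$ in the ideal with $B(e)\neq0$. If $\ell$ is a linear form and $\nabla(\ell B)(e)=0$, then $\ell(e)=0$ by Euler's formula, and so $\ell=0$. Thus the map is bijective already on the forms $\ell B$.

It follows that the set
\[
\{(e,R):e\notin X,\ (e,\nabla R(e))\in\Lambda_{0}\}
\]
has dimension at most $\dim\mathcal{R}$. Its non-empty fibres over $\mathcal{R}$ are invariant under dilations, so they have positive dimension. Therefore the generic fibre is empty.

Finally, let $\Phi=T^{d}e(T)$, $e(0)\neq0$, satisfy the inequality of the lemma. Then $T^{-d}\nabla P(e(T))+\nabla R(e(T))\rightarrow0$. Hence $\nabla P(e(0))=0$, so $P(e(0))=0$, and $(e(0),\nabla R(e(0)))\in\Lambda_{0}$. For generic $R$ this forces $e(0)\in X$.
\end{proof}

Let $\lambda$ have the form (\ref{1.1}), and put
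\[
k:=q+b,\qquad j:=q-b.
\]
Given local coordinates $s,t,g=(g_{l})$ at $0\in\C^{n-1}$, we assign the weight $b$ to $s$, the weight $1$ to $t$, and the weight $k/2$ to each $g_{l}$. Note that $b<k/2<q$.

\begin{proposition}\label{P5.2}
Let $P,A_{0},\ldots,A_{r}$ be as in Lemma \ref{L5.1}. Assume that in some local coordinates $s,t,g$ at $0\in\C^{n-1}$:
\begin{description}
\item[(i)] $P(1,y)=s^{2}t^{j}+t^{k}+Q(g)+(\text{terms of weight}>k)$, where $Q$ is a non-degenerate quadratic form;
\item[(ii)] $A_{0}(1,y)=s$, and all terms of $A_{i}(1,y)$, $i\geqslant1$, have weight $>b$.
\end{description}
Then for generic $R\in\mathcal{R}$ the function $f:=P+R$ has an isolated critical point at the origin and $\Lo(\nabla f)=\lambda$.
\end{proposition}

\begin{proof}
Put $\varphi:=P(1,\cdot)$, $\psi:=R(1,\cdot)$ and $\eta:=y/x$, so that
\[
f=x^{N}\bigl(\varphi(\eta)+x\psi(\eta)\bigr).
\]
We regard $s,t,g$ as functions of $\eta$. By (ii) and the genericity of $R$,
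\begin{equation}
\psi=as+(\text{terms of weight}>b),\qquad a\neq0.\label{5.1}
\end{equation}

We first find a curve on which the quotient of Lemma \ref{L2.1} is at least $\lambda$. Substitute $x=T^{2q}$, $s=T^{2b}S$, $t=T^{2}U$, $g=T^{k}G$. Then
\begin{equation}
T^{-2k}(\varphi+x\psi)=S^{2}U^{j}+U^{k}+aS+Q(G)+O(T).\label{5.2}
\end{equation}
For $T=0$ this function of $(S,U,G)$ has a non-degenerate critical point with $U\neq0$. Indeed, elimination of $S$ and $G$ leaves $U^{k}-a^{2}/(4U^{j})$, whose derivative has $k+j$ simple zeros. By the implicit function theorem the critical point continues holomorphically in $T$. We get a curve $\Phi$ of order $2q$ on which $\partial f/\partial y=0$ and $\ord(f\circ\Phi)\geqslant2Nq+2k$. By the chain rule,
\[
\ord(\nabla f\circ\Phi)=\ord(f\circ\Phi)-2q\geqslant2(Nq+b)=\lambda\ord\Phi.
\]

By Lemma \ref{L2.1} it remains to exclude a curve $\Phi$ with $v(\nabla f)>Nq+b$, where now $v(h):=q\ord(h\circ\Phi)/\ord\Phi$. By Lemma \ref{L5.1} such a curve has $v(x)=q$ and $v(\eta)>0$. Inequality (\ref{2.1}) and Euler's formula show that both $P+R$ and $NP+(N+1)R$ have value greater than $(N+1)q+b$. The same is then true of $P$ and $R$, that is
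\begin{equation}
v(\varphi)>k,\qquad v(\psi)>b.\label{5.3}
\end{equation}
Next, $\partial f/\partial y=x^{N-1}\partial(\varphi+x\psi)/\partial\eta$. So the derivatives of $\varphi+x\psi$ with respect to $s,t,g$ have value greater than $k$. Together with (\ref{5.1}) this gives
\begin{equation}
v(\partial\varphi/\partial s)=q,\qquad v(\partial\varphi/\partial g_{l})\geqslant q.\label{5.4}
\end{equation}

Let $\mu>0$ be the least of the numbers $v(s)/b$, $v(t)$, $2v(g_{l})/k$. A monomial of weight $d$ has value at least $\mu d$. All terms of $\partial\varphi/\partial s$ have weight at least $q$, so $\mu\leqslant1$ by (\ref{5.4}). Now (\ref{5.1}) and (\ref{5.3}) imply $v(s)>\mu b$. Similarly, $\partial\varphi/\partial g_{l}$ differs from $\partial Q/\partial g_{l}$ by terms of weight $>k/2$. Since $q>k/2$ and $Q$ is non-degenerate, (\ref{5.4}) implies $v(g_{l})>\mu k/2$ for all $l$. Therefore $v(t)=\mu$, and $t^{k}$ is the only term of $\varphi$ of least value. Thus $v(\varphi)=\mu k\leqslant k$, contrary to (\ref{5.3}).
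\end{proof}

The second main result follows once we realize the hypotheses by polynomials of degree three.

\begin{theorem}\label{T5.3}
For a real number $\lambda$ the following conditions are equivalent:
\begin{description}
\item[(i)] $\lambda\in G_{n}$ for some $n$,
\item[(ii)] $\lambda\in L_{n}$ for some $n$,
\item[(iii)] $\lambda\in\{1,2\}$, or $\lambda$ is rational and $\lambda\geqslant3$.
\end{description}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from Lemma \ref{L2.1} and Proposition \ref{P3.2}.

(iii)$\Rightarrow$(i). An integer $N$ is the exponent of $\nabla x^{N+1}$. So let $\lambda$ have the form (\ref{1.1}) with $N\geqslant3$. Then $k\geqslant3$ and $1\leqslant j\leqslant k-2$. Besides $x$, take the variables $s$, $y_{1},\ldots,y_{k-1}$, $u_{2},\ldots,u_{k-1}$. Put $t:=y_{1}$, $h_{l}:=y_{l}-y_{1}y_{l-1}$ for $2\leqslant l\leqslant k-1$, and
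\[
\varphi:=s^{2}y_{j}+y_{1}y_{k-1}+\sum_{l=2}^{k-1}(u_{l}-y_{k-l})h_{l}.
\]
This polynomial has degree $3$. Let $P$ be its homogenization to degree $N$ by means of $x$. From $y_{i}=t^{i}+\sum_{l=2}^{i}t^{i-l}h_{l}$ we obtain
\[
\varphi=s^{2}t^{j}+t^{k}+\sum_{l=2}^{k-1}\tilde{u}_{l}h_{l},\qquad\tilde{u}_{l}:=u_{l}+(t^{k-l}-y_{k-l})+s^{2}t^{j-l},
\]
where the last summand is omitted for $l>j$. The functions $s$, $t$ and $g:=(h,\tilde{u})$ are coordinates, and condition (i) of Proposition \ref{P5.2} holds.

Take $A_{0}:=s$, and as the remaining $A_{i}$ take the forms
\[
u_{l}\quad(2\leqslant l<k),\qquad y_{i}^{2}-xy_{2i}\quad(1\leqslant i<k/2),\qquad y_{i}^{2}\quad(k/2\leqslant i<k).
\]
By descending induction on $i$, the common zero set of all these forms is $X$. For $x=1$ the displayed forms belong to the ideal generated by $h_{l}$, $\tilde{u}_{l}$, $s^{2}$ and $t^{k}$, all of which have weight $>b$. So condition (ii) of Proposition \ref{P5.2} holds too, and $\lambda\in G_{2k-1}$.
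\end{proof}

For large $N$ far fewer variables are needed.

\begin{theorem}\label{T5.4}
Let $n\geqslant3$, and assume that the integer part $c$ of $N/(n+1)$ is at least $5$. If $c<b<q\leqslant c^{n-1}/2$, then $N+b/q\in G_{n}$. In particular,
\[
\liminf_{N\rightarrow\infty}\frac{\#(G_{n}\cap(N,N+1))}{\#(L_{n}\cap(N,N+1))}>0.
\]
\end{theorem}

\begin{proof}
Put $m:=n-1$. We have $k<c^{m}$. After multiplying $b$ and $q$ by a suitable integer we may assume that $c^{m}/2\leqslant k<c^{m}$, and so $k/2>c^{m-1}$. Let $\alpha$ and $\beta$ be the vectors of digits of $k$ and $j$ in base $c$:
\[
k=\sum_{l=1}^{m}\alpha_{l}c^{l-1},\qquad j=\sum_{l=1}^{m}\beta_{l}c^{l-1}.
\]
Take the coordinates $t:=y_{1}$, $s:=y_{2}-y_{1}^{c}$ and $g_{l}:=y_{l}-y_{l-1}^{c}$ for $3\leqslant l\leqslant m$. Since $b>c$ and $k/2>c^{m-1}$, induction shows that $y_{l}$ equals $t^{c^{l-1}}$ up to terms of higher weight. The polynomial
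\[
\varphi:=s^{2}y^{\beta}+y^{\alpha}+\sum_{l=3}^{m}g_{l}^{2}
\]
has degree at most $(m+2)c\leqslant N$. Its homogenization $P$ to degree $N$ satisfies condition (i) of Proposition \ref{P5.2}. The forms
\[
A_{0}:=x^{c-1}y_{2}-y_{1}^{c},\qquad x^{c-1}y_{l}-y_{l-1}^{c}\quad(3\leqslant l\leqslant m),\qquad y_{m}^{c}
\]
have the common zero set $X$ and satisfy condition (ii). This proves the first assertion.

The number of reduced fractions $b/q$ with $c<b<q\leqslant c^{m}/2$ is asymptotic to $3c^{2m}/(4\pi^{2})$. Comparison with Corollary \ref{C4.5} gives the second assertion.
\end{proof}

Our results leave two points undecided. The first is suggested by Theorem \ref{T3.3} and Example \ref{E4.2}.

\begin{problem}
Let $n\geqslant4$ and $N\geqslant3$. Is $(N-1)N^{n-2}$ the largest denominator occurring in $L_{n}\cap(N,N+1)$?
\end{problem}

\begin{problem}
Does the ratio in Theorem \ref{T5.4} have a limit, and if so, what is its value?
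\end{problem}

\end{document}
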